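\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Horizontal mean curvature flow for general vector fields]{Horizontal mean curvature flow for general vector fields: minimality, uniqueness and the log-Lipschitz threshold.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the level set equation for the horizontal mean curvature flow of a general family of smooth vector fields. We prove that the stochastic value function of Dirr, Dragoni and von Renesse is its smallest solution. For data with a limit at infinity it is the only solution, as soon as some solution has modulus of continuity $o(r\log(1/r))$ in space. The underlying comparison principle needs neither a group structure nor a bracket condition, and its modulus is optimal. We also show that under H\"ormander's condition smooth data may admit no continuous solution at all, and that this persists under perturbation of the vector fields.
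\end{abstract}
\maketitle

\section{Introduction.}

A hypersurface moving by mean curvature usually becomes singular in finite time. The level set method of Chen, Giga and Goto \cite{CGG} and of Evans and Spruck \cite{ES} continues the motion past the singularities, by viewing the hypersurface as a level set of a viscosity solution of a degenerate parabolic equation. In Euclidean space this solution is continuous and unique, and both properties come from a comparison principle.

In a sub-Riemannian geometry the partial derivatives are replaced by vector fields $X_1,\dots,X_m$ on $\R^n$. The equation is then discontinuous wherever the horizontal gradient vanishes. This happens at characteristic points, where the full gradient need not vanish, and the Euclidean proof of comparison breaks down there.

Dirr, Dragoni and von Renesse \cite{DDR} avoided comparison by adapting the stochastic representation of Buckdahn, Cardaliaguet and Quincampoix \cite{BCQ} and of Soner and Touzi \cite{ST}. Their main theorem concerns H\"ormander vector fields satisfying a Lipschitz condition, and bounded H\"older data. It states that the value function $V$ of a stochastic control problem is a bounded lower semicontinuous viscosity solution. They left open whether $V$ is continuous, whether it is unique, and whether it agrees with a classical solution when there is one.

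Earlier work on these questions relies on a group structure. Capogna and Citti \cite{CC} proved comparison in Carnot groups for a special class of data. Ferrari, Liu and Manfredi \cite{FLM} proved it in the Heisenberg group under axial symmetry. Baspinar and Citti \cite{BC} treated continuous solutions in Carnot groups of step two and in the roto-translation group, for a notion of solution which prescribes the sub-Laplacian at characteristic points. For general H\"ormander vector fields there is a recent comparison theorem by Memana \cite{Me}. It requires continuous coefficients and ellipticity in the direction of the gradient, so it does not cover curvature flows.

Here we work with general vector fields. We first show that $V$ is the \emph{smallest} solution, for every bounded continuous datum and without H\"ormander's condition. Our main result is a comparison principle for arbitrary smooth vector fields. It holds whenever \emph{one} of the two functions has a Euclidean modulus of continuity $\omega$ in space with
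\[
\liminf_{r\to0}\frac{\omega(r)}{r\log(1/r)}=0 ,
\]
while the other is only semicontinuous. For data with a limit at infinity it follows that a solution with such a modulus, for instance a classical or a locally Lipschitz one, equals $V$ and is the only solution.

The condition on $\omega$ is necessary as well as sufficient: for three affine vector fields of step two in the plane, comparison fails for a log-Lipschitz subsolution. Moreover, the existence theorem of \cite{DDR} cannot be upgraded to continuous solutions, whatever the construction. If two vector fields in the plane have a tangency point, in the sense of almost-Riemannian geometry \cite{ABS}, then there are smooth data with no continuous solution on any time interval. Such points survive small perturbations of the fields.

The paper is arranged as follows.

Section 2 introduces the equation, its viscosity solutions and the regularity condition.

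Section 3 recalls the control problem and approximates $V$ by Lipschitz subsolutions.

Section 4 contains the minimality theorem, the comparison principle and the resulting uniqueness theorem.

Section 5 shows that the modulus is optimal and that continuous solutions may not exist.

The Appendix gives the proof of the comparison principle.

\section{The level set equation for a family of vector fields.}

Let $X_1,\dots,X_m$, with $m\ge2$, be smooth vector fields on $\R^n$, and let $\sigma$ be the $m\times n$ matrix with rows $X_i$. We set
\[
\cX\varphi=(X_1\varphi,\dots,X_m\varphi),\qquad (\cX^2\varphi)_{ij}=\tfrac12(X_iX_j\varphi+X_jX_i\varphi).
\]
For $p\in\R^m$ and a symmetric $m\times m$ matrix $M$ let
\begin{gather*}
F^+(p,M)=F^-(p,M)=\tr M-\frac{\langle Mp,p\rangle}{|p|^2}\qquad (p\ne0),\\
F^+(0,M)=\tr M-\lambda_{\min}(M),\qquad F^-(0,M)=\tr M-\lambda_{\max}(M).
\end{gather*}
We write $F^\pm[\varphi]=F^\pm(\cX\varphi,\cX^2\varphi)$. Where $\cX\varphi\neq0$ the common value is
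\begin{equation}\label{div}
F[\varphi]=|\cX\varphi|\sum_{i=1}^mX_i\Big(\frac{X_i\varphi}{|\cX\varphi|}\Big).
\end{equation}
The level set equation for the horizontal mean curvature flow is
\begin{equation}\label{MCF}
u_t=F[u].
\end{equation}
We use the notion of solution of \cite{DDR}, and fix a final time $0<T<\infty$.

\begin{defi}
An upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{MCF} if $\varphi_t\le F^+[\varphi]$ at every local maximum of $u-\varphi$, for every smooth $\varphi$. A lower semicontinuous function $v$ is a \emph{supersolution} if $\varphi_t\ge F^-[\varphi]$ at every local minimum of $v-\varphi$. A bounded function $u$ on $[0,T)\times\R^n$ is a \emph{solution with datum $g$} if its semicontinuous envelopes $u^*$ and $u_*$ are a subsolution and a supersolution for $t>0$, and $u^*(0,\cdot)=u_*(0,\cdot)=g$.
\end{defi}

The function $F^+$ is upper semicontinuous, $F^-$ is lower semicontinuous, and both are nondecreasing in $M$. Hence a smooth function with $\varphi_t\le F^+[\varphi]$ everywhere is a subsolution, and similarly for supersolutions. Furthermore
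\[
F^+(-p,-M)=-F^-(p,M),\qquad F^\pm(cp,cM+d\,p\otimes p)=cF^\pm(p,M)\quad(c>0,\ d\in\R).
\]
So $u\mapsto-u$ exchanges subsolutions and supersolutions, and $u\mapsto\theta(u)$ preserves both classes if $\theta$ is smooth and $\theta'>0$. For smooth $u$ it is enough that $\theta'\ge0$, since then $\theta''=0$ wherever $\theta'=0$.

\begin{defi}
A function $u$ on an open set $Q\subset\R\times\R^n$ satisfies \emph{condition} (L) if, for every compact $K\subset Q$, the modulus
\[
\omega_K(r)=\sup\big\{|u(t,x)-u(t,y)|:\ (t,x),(t,y)\in K,\ |x-y|\le r\big\}
\]
satisfies $\displaystyle\liminf_{r\to0}\frac{\omega_K(r)}{r\log(1/r)}=0$.
\end{defi}

No regularity in time is required. Condition (L) passes from $u$ to $u^*$ and $u_*$, and it holds if $u$ is locally Lipschitz in space.

The following formula will be used for the examples.

\begin{lemma}\label{plane}
On $\R^2\ni(w,z)$ let $X_1=\mu\,\partial_w$ and $X_i=c_i\,\partial_z$ for $i\ge2$, and put $\rho=|c|$, where $c=(c_2,\dots,c_m)$. Suppose that $\mu$, $\rho$ and $\varphi_z$ are positive. Write a level curve of $\varphi$ as $z=f(w)$, and let $\tau=-\mu f'/\rho$. Then on that curve
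\[
F[\varphi]=\varphi_z\,\mu\,\rho\,\frac{\tau'}{1+\tau^2},
\]
where a prime denotes the total derivative in $w$ along the curve.
\end{lemma}

\begin{proof}
Let $\vartheta=\arctan\big(\mu\varphi_w/(\rho\varphi_z)\big)$, so that $\tau=\tan\vartheta$ and
\[
\cX\varphi/|\cX\varphi|=(\sin\vartheta,\ \cos\vartheta\; c/\rho).
\]
Since $\langle c,\partial_z(c/\rho)\rangle=0$, the sum in \eqref{div} equals
\[
\mu\cos\vartheta\,\vartheta_w-\rho\sin\vartheta\,\vartheta_z=\mu\cos\vartheta\,(\vartheta_w+f'\vartheta_z)=\mu\cos\vartheta\;\vartheta'.
\]
Finally, $|\cX\varphi|\cos\vartheta=\rho\varphi_z$.
\end{proof}

\section{The control problem and its value function.}

Whenever the value function is involved we assume, as in \cite{DDR}, that the controlled equation has Lipschitz coefficients:
\begin{equation}\tag{H}
X_i\ \text{ and }\ \nabla_{X_i}X_j=DX_j\,X_i\ \text{ are globally Lipschitz for all } i,j.
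\end{equation}
Let $\cK$ be the compact convex set of symmetric matrices $\alpha$ with $0\le\alpha\le I_m$ and $\tr\alpha=m-1$. A control consists of a filtered probability space, an $m$-dimensional Brownian motion $B$, and a predictable symmetric matrix $\nu(s)\ge0$ with $\nu(s)^2\in\cK$. The controlled path solves
\[
d\xi=\sqrt2\,\sigma^T(\xi)\,\nu\,dB+\sum_{i,j}(\nu^2)_{ij}\nabla_{X_i}X_j(\xi)\,ds,\qquad \xi(0)=x .
\]
Its generator is $\varphi\mapsto\tr(\nu^2\cX^2\varphi)$. For a bounded continuous function $g$ we define
\begin{equation}\label{value}
V(t,x)=V_g(t,x)=\inf_{\nu}\ \esssup g(\xi(t)),\qquad W=-V_{-g}.
\end{equation}
The value function of \cite{DDR} is $V(T-t,x)$; we let time run forward.

We use two standard facts of stochastic control.

\smallskip
\noindent(S1) \emph{For fixed $t$ and $x$, the set of laws of the controlled paths on $[0,t]$ is weakly compact.} This holds because the diffusion matrix and the drift are continuous, grow at most quadratically and linearly, and depend linearly on $\nu^2\in\cK$; see \cite{ENJ,HL}.

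\smallskip
\noindent(S2) \emph{If $h$ is bounded and Lipschitz, then $U(t,x)=\inf_\nu\dE\,h(\xi(t))$ is continuous, is Lipschitz in $x$ uniformly for $t\le T$, and is a viscosity solution of}
\begin{equation}\label{HJB}
U_t=\min_{\alpha\in\cK}\tr(\alpha\,\cX^2U)=\tr\cX^2U-\lambda_{\max}(\cX^2U).
\end{equation}
\emph{Moreover $U$ lies below every bounded lower semicontinuous supersolution of \eqref{HJB} whose initial value is at least $h$.} See \cite[Chapter 4]{YZ} and \cite[Theorem 4.4.5]{Ph}.

\smallskip
The next lemma is an exponential version of the $L^p$ approximation of \cite{BCQ,DDR}. Put
\[
g_k(x)=\inf_y\{g(y)+k|x-y|\},\qquad V_k(t,x)=\frac1k\log\inf_\nu\dE\,e^{kg_k(\xi(t))}.
\]

\begin{lemma}\label{approx}
The functions $V_k$ increase to $V$, and the infimum in \eqref{value} is attained. Each $V_k$ is a continuous subsolution of \eqref{MCF} which is Lipschitz in space.
\end{lemma}

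\begin{proof}
Since $g_k\uparrow g$, Jensen's inequality gives $V_k\le V_{k+1}\le V$. Fix $(t,x)$. By (S1) there are optimal laws $P_k$ for $V_k(t,x)$, and a subsequence converges to an admissible law $P$. For $i\le j\le k$ we have
\[
\frac1j\log\dE^{P_k}e^{jg_i(\xi(t))}\le V_k(t,x).
\]
Letting $k$, then $j$, then $i$ tend to infinity, we find that the $P$-essential supremum of $g(\xi(t))$ is at most $\lim_kV_k(t,x)$. This proves the first two claims.

By (S2), $V_k$ is continuous, is Lipschitz in space, and is a viscosity solution of
\begin{equation}\label{eqk}
\partial_tV_k=\min_{\alpha\in\cK}\big\{\tr(\alpha\,\cX^2V_k)+k\langle\alpha\,\cX V_k,\cX V_k\rangle\big\}.
\end{equation}
For a test function $\varphi$, take $\alpha=I_m-e\otimes e$, where $e=\cX\varphi/|\cX\varphi|$ if $\cX\varphi\ne0$, and $e$ is any unit vector otherwise. This shows that the right-hand side is at most $F^+[\varphi]$.
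\end{proof}

Let $\Theta_y(x)=\log(1+|x-y|^2)$. By (H), both $\cX\Theta_y$ and $\cX^2\Theta_y$ are bounded. This gives control of $V$ at infinity.

\begin{lemma}\label{infinity}
There is a constant $C$ such that
\[
V(t,x)\ge\inf\{g(y):\ \Theta_0(y)\ge\Theta_0(x)-Ct\}.
\]
In particular, if $g$ has a limit at infinity, then $\limsup_{|x|\to\infty}\sup_{t<T}(W-V)(t,x)\le0$.
\end{lemma}

\begin{proof}
It\^o's formula gives $\dE\,\Theta_0(\xi(t))\ge\Theta_0(x)-Ct$ for every control. So the event $\Theta_0(\xi(t))\ge\Theta_0(x)-Ct$ has positive probability, which proves the inequality. For the last claim apply it to $g$ and to $-g$.
\end{proof}

\section{Minimality and uniqueness of the generalized evolution.}

Our first theorem contains the existence theorem of \cite{DDR}, and identifies $V$ among all solutions.

\begin{teo}\label{minimal}
Assume {\rm(H)}, and let $g$ be bounded and continuous. Then $V$ is a lower semicontinuous solution of \eqref{MCF} with datum $g$, and $V\le v$ for every bounded supersolution $v$ with $v(0,\cdot)\ge g$. Symmetrically, $W$ is an upper semicontinuous solution with datum $g$, and $u\le W$ for every bounded subsolution $u$ with $u(0,\cdot)\le g$. In particular every solution with datum $g$ lies between $V$ and $W$.
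\end{teo}

\begin{proof}
It suffices to consider $V$. It is bounded, and it is lower semicontinuous by Lemma \ref{approx}.

\emph{Supersolution property.} Let $V-\varphi$ have a strict local minimum at $(t_0,x_0)$, with $t_0>0$. The $V_k$ are continuous and increase to $V$, so $V_k-\varphi$ has local minima at points converging to $(t_0,x_0)$. At those points \eqref{eqk} gives $\alpha_k\in\cK$ with
\[
\varphi_t\ge\tr(\alpha_k\cX^2\varphi)+k\langle\alpha_k\cX\varphi,\cX\varphi\rangle .
\]
A limit point $\alpha\in\cK$ of the $\alpha_k$ satisfies $\alpha\,\cX\varphi=0$ and $\varphi_t\ge\tr(\alpha\,\cX^2\varphi)$ at $(t_0,x_0)$. If $\cX\varphi\ne0$ there, then $\alpha$ must be the projection onto $(\cX\varphi)^\perp$. In either case $\tr(\alpha\,\cX^2\varphi)\ge F^-[\varphi]$.

\emph{Minimality.} Let $v$ be as in the statement. Then $e^{kv}$ is a supersolution of \eqref{MCF}. Since $F^-(p,M)\ge\tr M-\lambda_{\max}(M)$, it is also a supersolution of \eqref{HJB}. By (S2) we have $e^{kV_k}\le e^{kv}$ for all $k$, hence $V\le v$.

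\emph{Subsolution property.} We use the local modification of Perron's method \cite[Section 4]{CIL}. Suppose that $V^*-\varphi$ has a strict local maximum, equal to $0$, at $(t_0,x_0)$ with $t_0>0$, and that $\varphi_t>F^+[\varphi]$ there. Then $\varphi_t>F^+[\varphi]\ge F^-[\varphi]$ on a small closed ball $D$ around this point. For small $\eps>0$ we have $\varphi-\eps>V^*$ near $\partial D$. The function equal to $\min(V,\varphi-\eps)$ in $D$ and to $V$ elsewhere is therefore a supersolution. By minimality $V\le\varphi-\eps$ in $D$, which contradicts $V^*(t_0,x_0)=\varphi(t_0,x_0)$.

\emph{Initial datum.} Clearly $V(0,\cdot)=g$. Given $y$ and $\eps>0$, choose $K>0$ with $g\le g(y)+\eps+K\Theta_y$. For large $C$ the function
\[
\min\{\sup g,\ g(y)+\eps+K(\Theta_y+Ct)\}
\]
is a supersolution. Minimality gives $V^*(0,y)\le g(y)+\eps$.
\end{proof}

The main result is the following comparison principle. It is local, and it does not use (H).

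\begin{teo}\label{comparison}
Let $X_1,\dots,X_m$ be any smooth vector fields on $\R^n$, let $\Omega\subset\R^n$ be bounded and open, and put $Q=(0,T)\times\Omega$. Let $u$ and $v$ be bounded on $[0,T)\times\overline\Omega$, with $u$ upper and $v$ lower semicontinuous. Suppose that $u$ is a subsolution and $v$ a supersolution of \eqref{MCF} in $Q$, and that
\[
u\le v\quad\text{on}\quad(\{0\}\times\overline\Omega)\cup([0,T)\times\partial\Omega).
\]
If at least one of $u$ and $v$ satisfies {\rm(L)} in $Q$, then $u\le v$ in $Q$.
\end{teo}

The proof is in the Appendix; here we only describe where the logarithm comes from. We double the variables and write $y-x$ as a horizontal displacement $a\in\R^m$ plus a remainder, which we force to have size $r$. If $a$ is penalized by $k|a|^2/2$, the horizontal gradients at $x$ and $y$ are proportional, up to an error $O(r)$, to $(k+A)a$ and $(k-A)a$. Here $A$ is a skew-symmetric matrix built from the commutators. The Cayley transform of $A/k$ maps one vector to the other, and matching directions by this rotation cancels the second order terms exactly, for every $k$. However, $k$ has to be small near characteristic points and large in order to confine $a$. So we let $k$ grow slowly with $|a|$. The number of available dyadic scales is of order $\log(1/r)$, and the resulting error is of order $\omega(r)/(r\log(1/r))$.

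\begin{coroll}\label{unique}
Assume {\rm(H)}, and let $g$ be continuous with a finite limit at infinity.
\begin{enumerate}
\item $V$ is the supremum of all bounded subsolutions $u$ on $[0,T)\times\R^n$ which satisfy {\rm(L)} for $t>0$ and $u(0,\cdot)\le g$.
\item If some solution with datum $g$ satisfies {\rm(L)} for $t>0$, then it coincides with $V$. In that case $V$ is continuous, and it is the only solution with datum $g$, continuous or not.
\item If $g$ is a uniform limit of data as in {\rm(2)}, then again $V$ is continuous and is the only solution with datum $g$.
\end{enumerate}
\end{coroll}

\begin{proof}
(1) The functions $V_k$ belong to this class and increase to $V$. Conversely, let $u$ be in the class and let $\eps>0$. By Theorem \ref{minimal} and Lemma \ref{infinity} we have $u-\eps\le W-\eps\le V$ for large $|x|$. Theorem \ref{comparison}, applied on large balls, gives $u-\eps\le V$ everywhere.

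(2) Let $u$ be such a solution. Applying (1) to $u^*$, and with the datum $-g$ to $-u_*$, we get $W\le u_*\le u^*\le V$. By Theorem \ref{minimal} we conclude that $V=W=u$ and that there is no other solution. This function is both lower and upper semicontinuous.

(3) By \eqref{value}, $\|V_g-V_{\tilde g}\|_\infty\le\|g-\tilde g\|_\infty$, and the same holds for $W$. So the identity $V=W$ passes to uniform limits.
\end{proof}

\begin{rem}
For the data in Corollary \ref{unique}, the stochastic representation is therefore consistent with every classical solution of \eqref{MCF}, whether or not its level sets have characteristic points. It is also consistent with any approximation scheme that produces a locally Lipschitz solution. Gradient bounds of this kind are known for Riemannian approximations in several geometries; see \cite[Theorem 2.1]{BC} and \cite{BFF}.
\end{rem}

\section{Optimality of the results.}

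\subsection{The log-Lipschitz threshold.}

On $\R^2\ni(w,z)$ consider
\begin{equation}\label{three}
X_1=\partial_w,\qquad X_2=w\,\partial_z,\qquad X_3=z\,\partial_z .
\end{equation}
These fields satisfy (H), and H\"ormander's condition with step two.

\begin{teo}\label{sharp}
For the fields \eqref{three} there is a bounded continuous subsolution $u$ on $[0,\infty)\times\R^2$, equal to a fixed constant for $x$ outside a compact set, such that
\[
|u(t,x)-u(t,y)|\le C|x-y|\log\frac1{|x-y|}\qquad\text{for }0<|x-y|\le\tfrac12,
\]
and such that the value function with datum $g=u(0,\cdot)$ satisfies $V(t,0)<u(t,0)$ for all $t>0$.
\end{teo}

\begin{proof}
We prescribe the level curves in the half plane $z\ge0$. For $0<h\le h_0=e^{-3}$ and $w^2\le h$ put $\ell=\log(1/h)\ge3$ and
\[
f(h,w)=h-w^2\chi,\qquad \chi=1+\frac1{2\ell}\log\Big(1+\frac{w^2}{h^2}\Big).
\]
Then $1\le\chi\le2$. The derivative
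\[
\chi_h=\frac1{2h\ell^2}\log\Big(1+\frac{w^2}{h^2}\Big)-\frac{w^2}{\ell h(h^2+w^2)}
\]
is a difference of two numbers in $[0,1/(h\ell)]$, so $|f_h-1|\le1/3$. Denoting $w$-derivatives by a prime, we have
\[
f'=-w\beta,\qquad \beta=2\chi+w\chi'\in[2,5],\qquad w\chi'=\frac1\ell\,\frac{w^2}{w^2+h^2}.
\]

Let $z\ge0$ and $0<z+2w^2<h_0$. Since $f(w^2,w)\le0$ for $w\ne0$, and $f(h_0,w)>z$, the equation $f(H,w)=z$ defines a smooth function $H(w,z)$. It satisfies
\[
z+w^2\le H\le z+2w^2,\qquad \tfrac34\le H_z\le\tfrac32,\qquad |H_w|\le8|w| .
\]
We extend $H$ evenly in $z$ and set $H(0,0)=0$. Then $H$ is Lipschitz on $\{|z|+2w^2<h_0\}$, so $N=H\log(1/H)$ is log-Lipschitz there.

We claim that $F[N]\ge1/52$ for $z\ne0$. By symmetry let $z>0$. We apply Lemma \ref{plane} on the curve $H=h$, with $\mu=1$, $\rho^2=w^2+f^2$ and $\tau=\beta w/\rho$. Since $f>0$ and $wf'\le0$, and since $w\chi'$ increases with $|w|$,
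\[
\rho\tau'=w\beta'+\beta\,\frac{f^2-wff'}{\rho^2}\ \ge\ \frac2\ell\,\frac{w^2}{w^2+h^2}+\frac{2f^2}{w^2+f^2}.
\]
If $|w|\ge h$, the first term is at least $1/\ell$. If $|w|\le h$, then $f\ge h/2$ and the second term is at least $2/5\ge1/\ell$. Moreover $|\tau|\le5$ and $N_z=(\ell-1)H_z\ge\ell/2$. The claim follows.

Choose $c_0>0$ so small that $\{N\le c_0\}$ is a compact subset of $\{|z|+2w^2<h_0\}$. Let $\theta$ be smooth, with $\theta'>0$ on $(-\infty,c_0)$ and $\theta$ constant on $[c_0,\infty)$. Define
\[
u(t,w,z)=\theta\big(N(w,z)+t/52\big),
\]
extended by the constant $\theta(c_0)$. This function has the required modulus. For $z\ne0$ it is smooth and satisfies $u_t\le F^+[u]$. At points with $z=0$ and $N+t/52<c_0$ it has a convex corner or cusp in the $z$ direction, so no smooth function touches it from above. At the remaining points $u-\theta(c_0)$ vanishes to infinite order. There a test function touching from above has $\varphi_t=0$, $D\varphi=0$ and $D^2\varphi\ge0$, so that $F^+[\varphi]\ge0$. Thus $u$ is a subsolution.

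Finally, $X_2$ and $X_3$ vanish at the origin. With the constant control $\nu=\operatorname{diag}(0,1,1)$ the path starting at the origin stays there. Hence $V(t,0)\le g(0)=u(0,0)<u(t,0)$.
\end{proof}

\begin{coroll}
Let $\omega$ be a modulus of continuity. Replace condition {\rm(L)} in Theorem \ref{comparison} by the assumption that $u$ or $v$ has modulus $\omega$ in space. The resulting statement holds for all H\"ormander systems if and only if
\[
\liminf_{r\to0}\frac{\omega(r)}{r\log(1/r)}=0 .
\]
\end{coroll}

\begin{proof}
Sufficiency is Theorem \ref{comparison}. If the lower limit is positive, take $u$ and $V$ from Theorem \ref{sharp}. For small $\eps>0$ the subsolution $\eps u$ has modulus $\omega$. By Lemma \ref{infinity} it agrees with the supersolution $\eps V$ on the parabolic boundary of a large cylinder, but it exceeds $\eps V$ at the origin.
\end{proof}

\begin{rem}
Theorem \ref{sharp} also shows that the modulus in Corollary \ref{unique}(1) is optimal, and that $V\neq W$ for this datum. The function $u$ is only a subsolution. We do not prove that the threshold in Corollary \ref{unique}(2) is attained by a log-Lipschitz \emph{solution}.
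\end{rem}

\subsection{Data without continuous solutions.}

Let $n=m=2$ and $\Delta=\det(X_1,X_2)$. Suppose that $\Delta(x_0)=0$ and $D\Delta(x_0)\neq0$. Near $x_0$ the set $Z=\{\Delta=0\}$ is then a curve, and at each of its points the two fields span a line. Following \cite{ABS}, we call $x_0$ a \emph{tangency point} if the angle between this line and $Z$, as a function on $Z$, has a simple zero at $x_0$.

If, say, $X_1(x_0)\ne0$, this means that $x_0$ is a nondegenerate zero of the map $(\Delta,X_1\Delta)$. Tangency points therefore persist under $C^3$-small perturbations of the fields. An example is the point $(0,1)$ for
\begin{equation}\label{two}
X_1=\partial_w,\qquad X_2=(z-\cos w)\,\partial_z .
\end{equation}
These fields are analytic, and they satisfy (H) and H\"ormander's condition with step three.

\begin{teo}\label{none}
Let $x_0$ be a tangency point, and let $g$ be continuous with a strict local minimum at $x_0$. For no $T>0$ and no neighbourhood $D$ of $x_0$ is there a continuous function on $[0,T)\times D$ which equals $g$ at $t=0$ and is both a subsolution and a supersolution of \eqref{MCF} for $t>0$.
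\end{teo}

\begin{proof}
Suppose that $u$ is such a function. We may assume $x_0=0$ and $g(0)=0$.

\emph{Step 1: coordinates.} Choose a linear function $w$ with $\cX w(0)\ne0$. Near $0$ we can write
\[
X_1=\cos\alpha\,Y_1+\sin\alpha\,Y_2,\qquad X_2=-\sin\alpha\,Y_1+\cos\alpha\,Y_2,
\]
with $\alpha$ smooth, $Y_2w=0$ and $Y_1w>0$. Let $z$ be a first integral of $Y_1$ with $z(0)=0$ and $dz\ne0$. In the coordinates $(w,z)$ we have $Y_1=\mu\,\partial_w$ and $Y_2=\rho\,\partial_z$, with $\mu>0$.

The curve $Z=\{\rho=0\}$ has a simple tangency with $\partial_w$ at the origin. After multiplying $z$ by a nonzero constant we therefore have
\[
\rho=e(w,z)\,\big(z+b(w)\big),\qquad b(w)=w^2+O(w^3),
\]
with $e$ smooth and nonzero. Let $F_Y$ be the operator of the frame $Y_1,Y_2$. By \eqref{div}, wherever $\cX\varphi\ne0$,
\begin{equation}\label{rot}
F[\varphi]=F_Y[\varphi]+(Y_1\alpha)Y_2\varphi-(Y_2\alpha)Y_1\varphi=F_Y[\varphi]+O(|\rho|\,|D\varphi|).
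\end{equation}
Since $F_Y$ does not change when $Y_2$ changes sign, we may take $e>0$.

\emph{Step 2: $u(t,0)\le0$ for all $t<T$.} Let $x_1=(w_1,z_1)\in Z\setminus\{0\}$ be close to the origin, so that $\rho_w(x_1)\ne0$. Near $x_1$ the function $\phi=(z-z_1)^2+\rho^2$ is comparable to $|x-x_1|^2$. We have $Y_1\phi=2\mu\rho\rho_w$ and $Y_2\phi=\rho\phi_z$. Hence, where $\rho\ne0$, a unit vector orthogonal to $(Y_1\phi,Y_2\phi)$ has first component $O(\sqrt\phi)$. Also
\[
Y_1Y_1\phi=O(1),\qquad |Y_1Y_2\phi|+|Y_2Y_1\phi|=O(\sqrt\phi),\qquad Y_2Y_2\phi=O(\phi).
\]
With \eqref{rot} this gives $F[\phi]\le C\phi$ where $\rho\ne0$. By lower semicontinuity, $F^-[\phi]\le C\phi$ in a full neighbourhood of $x_1$.

So $g(x_1)+\eps+Ke^{Ct}\phi$ is a smooth supersolution. Given $\eps>0$ and $T'<T$, for large $K$ it dominates $u$ on the parabolic boundary of a small cylinder of height $T'$ around $x_1$. Theorem \ref{comparison} yields $u(t,x_1)\le g(x_1)+\eps$ for $t<T'$. We let $\eps\to0$ and then $x_1\to0$, using the continuity of $u$.

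\emph{Step 3: a barrier which reaches the origin.} Let $K\ge2$ be a large constant, to be fixed below. For $h\ge0$ put $R=\sqrt{h+w^2}$, and in the range $KR\le1$ define
\[
f(h,w)=h-\tfrac13\big(R^3-h^{3/2}\big)-\tfrac K4\big(R^4-h^2\big).
\]
Then $f'=-wR(1+KR)$ and $\frac12\le f_h\le1$. Fix a small closed box $B\subset D$ centred at the origin, depending on $K$, with $g>0$ on $B\setminus\{0\}$. On $G=\{(w,z)\in B:\ z>f(0,w)\}$ the equation $f(H,w)=z$ defines a smooth function $H>0$. It satisfies $1\le H_z\le2$ and $|H_w|\le4$, and it tends to $0$ as $z\downarrow f(0,w)$.

In the following estimates the positive constants $c$ and $C$ do not depend on $K$. On the curve $H=h$ we have $f+b=R^2+\eta$, with $|\eta|\le CR^3$ and $|\eta'|\le CR^2$. For large $K$ the function $E=\mu R^2/\rho$ therefore satisfies $c\le E\le C$ and $|E'|\le C$. The slope in Lemma \ref{plane} is $\tau=E\,(w/R+Kw)$, so
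\[
|\tau|\le C,\qquad \tau'\ge c\Big(\frac h{R^3}+K\Big)-C .
\]
By Lemma \ref{plane} and \eqref{rot},
\[
F[H]\ge H_z\,\rho\,\Big(c\Big(\frac h{R^3}+K\Big)-C\Big).
\]
We now fix $K$ large enough to absorb the negative term. Then
\[
F[H]\ge c\Big(\frac hR+R^2\Big)\ge c\,h^{2/3}.
\]
Thus $N=C_1H^{1/3}$ satisfies $F[N]\ge1$ in $G$, for a suitable constant $C_1$. We extend $N$ by zero to a continuous function on $B$.

\emph{Step 4: conclusion.} By continuity there are $t_*\in(0,T)$ and $c_*>0$ such that $u\ge c_*$ on $[0,t_*]\times\partial B$ and $g\ge c_*$ on $\{N\ge t_*\}$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta\le c_*$. For $t<t_*$ the function $\theta(N+t-t_*)$ is a smooth subsolution, and it lies below $u$ on the parabolic boundary of $(0,t_*)\times B$. By Theorem \ref{comparison} it lies below $u$ inside.

Varying $\theta$, we find $u(t,x)\ge c_*$ whenever $t<t_*$ and $N(x)>t_*-t$. Take $x=(0,z)$ with $z>0$, let $t\to t_*$, and then let $z\to0$. This gives $u(t_*,0)\ge c_*$, contradicting Step 2.
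\end{proof}

\begin{rem}
Neither example depends on a drop in the rank of the distribution. In \eqref{three}, add $\partial_{s_2}$ to $X_2$ and $\partial_{s_3}$ to $X_3$, with new periodic variables $s_2,s_3$. In \eqref{two}, add $\partial_s$ to $X_2$, with $s$ periodic. The new fields are linearly independent and satisfy H\"ormander's condition with the same step. On functions of $(t,w,z)$ the equation is unchanged, so the failure of comparison carries over.

A continuous solution $u$ of the second system would give a continuous subsolution $\max_su$ and a continuous supersolution $\min_su$ in the plane. For a datum independent of $s$, Step 2 applies to the former and Step 4 to the latter, and we reach the same contradiction.
\end{rem}

\section{Appendix.}

We prove Theorem \ref{comparison}. The general scheme is the doubling of variables of \cite{CIL}. Making the penalization flat where the gradient vanishes goes back to \cite{CGG,ES}, and matching the tangent spaces at the two points by an isometry is familiar from the Riemannian theory \cite{Il}. The specific ingredients here are the weight $k$ and the choice of the isometry.

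\begin{proof}[Proof of Theorem \ref{comparison}]
Replacing $(u,v)$ by $(-v,-u)$ if necessary, we assume that $u$ satisfies (L). Suppose that $\sup(u-v)>0$. Fix $\delta>0$ such that $u-v-\delta/(T-t)$ has a positive maximum. Its maximum points form a compact set $K_0\subset Q$. Let $K\subset Q$ be a compact neighbourhood of $K_0$, and put
\[
L=\log(1/r),\qquad \Lambda=\max\{1,\ \omega_K(r)/r\}.
\]
We let $r\to0$ along a sequence for which $\Lambda/L\to0$. If the segment from $(t,x)$ to $(t,x')$ lies in $K$, then subdividing it gives
\begin{equation}\label{coarse}
|u(t,x)-u(t,x')|\le\Lambda\,(r+|x-x'|).
\end{equation}
Below, $r$ is small, and $C$ and the constants in $O(\cdot)$ do not depend on $r$. For $a\in\R^m$ we write $X^a=\sum_ia_iX_i$, and we use the convention $[Y,Y']=DY'\,Y-DY\,Y'$.

\medskip
\emph{Step 1: the penalization.} Let $r_0=r^{5/6}$ and $r_1=r^{2/3}$, so that $\log(r_1/r_0)=L/6$. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $0\le\chi'\le1$, and $\chi'=1$ on $[1,\infty)$. For $0\le s<r_1$ define
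\[
k(s)=\tan\Big(\frac1L+\gamma\,\chi\big(\log(s/r_0)\big)\Big),\qquad \gamma=\frac{\pi/2-1/L}{\chi(L/6)}\le\frac CL ,
\]
and let $\psi(a)=\int_0^{|a|}s\,k(s)\,ds$. The function $k$ has a simple pole at $r_1$. So $\psi$ is smooth on $\{|a|<r_1\}$ and tends to $+\infty$ at the boundary. With $k=k(|a|)$ and $\kappa=|a|\,k'(|a|)$ we have
\begin{equation}\label{psi}
D\psi=ka,\qquad D^2\psi\le(k+\kappa)I_m,\qquad k\ge\frac1L,\qquad 0\le\kappa\le\frac{C(1+k^2)}L .
\end{equation}
For $|a|\le r_0$ we have $k\le2/L$ and $\kappa=0$. Set
\[
\zeta(x,y,a)=y-x-\tfrac12\big(X^a(x)+X^a(y)\big),\qquad \Phi(x,y,a)=\frac{|\zeta|^2}{2r}+\psi(a).
\]

The function
\[
u(t,x)-v(t,y)-\Lambda\,\Phi(x,y,a)-\frac\delta{T-t}
\]
attains its maximum over $[0,T)\times\overline\Omega\times\overline\Omega\times\{|a|<r_1\}$. From now on $(t,x,y,a)$ denotes a maximum point. Since $\Phi(x',x',0)=0$ for all $x'$, the maximum is at least that of $u-v-\delta/(T-t)$. As $u$ and $v$ are bounded, $\zeta\to0$, and hence $x-y\to0$. By semicontinuity, all limit points of $(t,x)$ belong to $K_0$.

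In particular \eqref{coarse} applies with $x'=x+\zeta$. We have
\[
|\zeta(x+\zeta,y,a)|=\tfrac12|X^a(x+\zeta)-X^a(x)|\le\tfrac12|\zeta| .
\]
Maximality therefore gives
\[
\frac{3\Lambda}{8r}|\zeta|^2\le u(t,x)-u(t,x+\zeta)\le\Lambda(r+|\zeta|).
\]
This is the only use of condition (L). Together with $|a|<r^{2/3}$ it yields
\begin{equation}\label{sizes}
|\zeta|\le4r,\qquad |x-y|\le Cr^{2/3},\qquad y-x=X^a(x)+O(r).
\end{equation}

\medskip
\emph{Step 2: horizontal derivatives of $\Phi$.} Let $\xi,\eta\in\R^m$ with $|\xi|,|\eta|\le1$. Consider the curve through $(x,y,a)$ defined by
\[
\dot x=X^\xi(x),\qquad \dot y=X^\eta(y),\qquad \dot a=\eta-\xi .
\]
Along the whole curve,
\[
\dot\zeta=\tfrac12\big(X^{\xi+\eta}(y)-X^{\xi+\eta}(x)\big)-\tfrac12\big(DX^a(x)X^\xi(x)+DX^a(y)X^\eta(y)\big).
\]
We evaluate this identity and its derivative at the maximum point. By \eqref{sizes},
\begin{align*}
\dot\zeta&=\tfrac12[X^a,X^{\xi+\eta}](x)+O(r),\\
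\ddot\zeta&=\tfrac12[X^{\eta-\xi},X^{\xi+\eta}](x)+O(r^{2/3})=[X^\eta,X^\xi](x)+O(r^{2/3}).
\end{align*}
In particular $|\dot\zeta|^2/r\le Cr^{1/3}$. Define the skew-symmetric matrix $A$ and the quadratic form $\mathcal B$ by
\[
A_{ij}=\frac1{2r}\big\langle\zeta,[X_i,X_j](x)\big\rangle,\qquad \mathcal B(\xi,\eta)=k|\eta-\xi|^2+2\langle\eta,A\xi\rangle .
\]
Then $\|A\|\le C$ by \eqref{sizes}. Using \eqref{psi} we obtain
\begin{align}
\dot\Phi&=\langle(k-A)a,\eta\rangle-\langle(k+A)a,\xi\rangle+O(r),\label{first}\\
\ddot\Phi&\le\mathcal B(\xi,\eta)+\kappa|\eta-\xi|^2+Cr^{1/3}.\label{second}
\end{align}

\medskip
\emph{Step 3: the viscosity inequalities.} We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL} to the three functions $u(t,x)$, $-v(t,y)$ and the zero function of $(t,a)$. Its boundedness hypothesis holds because $F^\pm$ are locally bounded. Superjets of the zero function have vanishing first order part and nonnegative Hessian. We thus obtain $D_a\Phi=0$ and
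\[
(b_1,\Lambda D_x\Phi,\Lambda S_1)\in\overline{\mathcal P}^{2,+}u(t,x),\qquad (b_2,-\Lambda D_y\Phi,\Lambda S_2)\in\overline{\mathcal P}^{2,-}v(t,y),
\]
where
\[
b_1-b_2=\frac\delta{(T-t)^2},\qquad \operatorname{diag}(S_1,-S_2,0)\le D^2\Phi+rI .
\]
Let $p=\sigma(x)D_x\Phi$ and $q=-\sigma(y)D_y\Phi$. Define symmetric $m\times m$ matrices $M$ and $M'$ by
\begin{align*}
\langle M\xi,\xi\rangle&=\langle S_1X^\xi(x),X^\xi(x)\rangle+\langle D_x\Phi,DX^\xi(x)X^\xi(x)\rangle,\\
\langle M'\eta,\eta\rangle&=\langle S_2X^\eta(y),X^\eta(y)\rangle-\langle D_y\Phi,DX^\eta(y)X^\eta(y)\rangle .
\end{align*}
By the semicontinuity of $F^\pm$, the viscosity inequalities extend to the closures of the jets. Hence
\begin{equation}\label{visc}
\frac\delta{T^2}\le\Lambda\,\big(F^+(p,M)-F^-(q,M')\big).
\end{equation}
Along the curves of Step 2 the chain rule gives
\[
\dot\Phi=\langle p,\xi\rangle-\langle q,\eta\rangle,\qquad \ddot\Phi\ge\langle M\xi,\xi\rangle-\langle M'\eta,\eta\rangle-Cr .
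\]
Comparing with \eqref{first} and \eqref{second}, we find
\begin{equation}\label{pq}
p=-(k+A)a+O(r),\qquad q=-(k-A)a+O(r),
\end{equation}
and, for all $|\xi|,|\eta|\le1$,
\begin{equation}\label{MM}
\langle M\xi,\xi\rangle-\langle M'\eta,\eta\rangle\le\mathcal B(\xi,\eta)+\kappa|\eta-\xi|^2+Cr^{1/3}.
\end{equation}

\medskip
\emph{Step 4: the estimate.} We claim that
\begin{equation}\label{claim}
F^+(p,M)-F^-(q,M')\le C/L .
\end{equation}

Suppose first that $|a|\le r_0$, so that $k\le2/L$ and $\kappa=0$. Taking $\eta=0$, and then $\xi=0$, in \eqref{MM} gives $M\le(C/L)I_m$ and $M'\ge-(C/L)I_m$. This implies \eqref{claim}, whether or not $p$ and $q$ vanish.

Now suppose that $|a|>r_0$. The Cayley transform $P=(k-A)(k+A)^{-1}$ is orthogonal and maps $(k+A)a$ to $(k-A)a$. For $\xi=(k+A)d$, with $d\in\R^m$, we have $P\xi=(k-A)d$. By the skew-symmetry of $A$,
\begin{equation}\label{cancel}
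\mathcal B(\xi,P\xi)=4k|Ad|^2+2\langle(k-A)d,A(k+A)d\rangle=4k|Ad|^2-4k|Ad|^2=0 .
\end{equation}
Moreover $\|P-I_m\|=2\|A(k+A)^{-1}\|\le C/k$.

The vectors $(k\pm A)a$ have the same length, which is at least $kr_0$. Put
\[
\eps=\frac r{kr_0}=\frac{r^{1/6}}k\le L\,r^{1/6},
\]
and note that $\eps\to0$. By \eqref{pq}, the vectors $p$ and $q$ are nonzero, and
\[
\Big|P\frac p{|p|}-\frac q{|q|}\Big|\le C\eps .
\]
Composing $P$ with a small rotation, we get an orthogonal matrix $P'$ which maps $p/|p|$ to $q/|q|$ and satisfies $\|P'-P\|\le C\eps$.

Let $|\xi|=1$, $\eta=P'\xi$ and $e=\eta-P\xi$. By \eqref{cancel},
\[
\mathcal B(\xi,\eta)=2k\langle P\xi-\xi,e\rangle+k|e|^2+2\langle e,A\xi\rangle\le C\eps+Ck\eps^2\le CL\,r^{1/6}.
\]
Also $|\eta-\xi|\le\min\{2,C/k\}$, so \eqref{psi} gives $\kappa|\eta-\xi|^2\le C/L$. Thus \eqref{MM} becomes
\[
\langle M\xi,\xi\rangle-\langle M'P'\xi,P'\xi\rangle\le C/L .
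\]
We sum this over an orthonormal basis of $p^\perp$, which $P'$ maps to an orthonormal basis of $q^\perp$. The result is \eqref{claim}.

Finally, \eqref{visc} and \eqref{claim} give $\delta/T^2\le C\Lambda/L$. The right-hand side tends to zero along our sequence, which is a contradiction.
\end{proof}

\end{document}
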